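\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\newenvironment{proof}{\paragraph{\it Proof.}}{$\square$\vskip0.4cm}
\newenvironment{remark}{\paragraph{\it Remark.}}{\vskip0.4cm}
\newenvironment{example}{\paragraph{\it Example.}}{\vskip0.4cm}

\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Proj}{{\mathbf P}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\cM}{{\bar{\cal M}}}
\newcommand{\calO}{{\cal O}}
\newcommand{\Pic}{\mathop{\rm Pic}\nolimits}
\newcommand{\Cl}{\mathop{\rm Cl}\nolimits}

\begin{document}

\title{An elementary proof that the compactified\\
moduli space of Higgs bundles is projective}
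\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\M$ be the moduli space of stable rank $2$ Higgs bundles with fixed
determinant of odd degree on a compact Riemann surface. We give a short proof
of Hausel's theorem that its compactification $\cM=\M\cup Z$ is a projective
variety. We show that the closure of any ample divisor of $\M$ becomes ample on
$\cM$ when a large multiple of $Z$ is added. The argument uses quotients by
$\pm1$ and the equality $\Pic(\M\times\C)=\Pic(\M)$. It needs neither a
linearization of the $\C^*$ action nor a theorem on quotients by $\C^*$.
\end{abstract}

\section{Introduction}

Higgs bundles came out of Hitchin's study \cite{hitchin} of the self-duality
equations on a Riemann surface $\Sigma$. In rank $2$, with fixed determinant of
odd degree, the stable ones form a non-compact manifold $\M$, which Nitsure
\cite{nitsure} constructed as a quasi-projective variety. The group $\C^*$ acts
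on $\M$ by scaling the Higgs field. The determinant of the Higgs field gives a
proper map $\chi$ to a vector space, and $N=\chi^{-1}(0)$ is called the
nilpotent cone.

Hausel \cite{hausel} compactified $\M$ by means of Lerman's symplectic cut
\cite{lerman}. The result is the orbit space
$$\cM=\bigl((\M\times\C)\setminus(N\times\{0\})\bigr)/\C^*=\M\cup Z,$$
a quotient of the kind considered by Simpson \cite[\S11]{simpson} and by Edidin
and Graham \cite{edidin-graham}. The main theorem of \cite{hausel} says that
this orbifold is a projective variety. The proof there relates $\cM$ to a
projective bundle by blowups and blowdowns, finds its Picard group, varies the
K\"ahler class by the Duistermaat--Heckman formula, and ends with the
Kodaira--Baily embedding theorem.

Several other proofs are known. Schmitt \cite{schmitt} built a modular
compactification by geometric invariant theory, which is compared with the one
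above in \cite{decataldo}. Fan \cite{fan} gave an analytic proof that allows
singular moduli spaces. The two shortest arguments we know are also the closest
to ours. Hausel and Rodriguez Villegas \cite[\S1.2]{hausel-villegas} linearize
the action on a very ample line bundle, recognize $\cM$ as a GIT quotient by the
Hilbert--Mumford criterion, and take its completeness from Simpson's
\cite[Theorem 11.2]{simpson}. De Cataldo \cite[Proposition 3.2.2]{decataldo}
starts from the same theorem of Simpson, descends a power of a linearized ample
line bundle by Kempf's lemma, and checks ampleness on the fibres of the extended
Hitchin map. Simpson's theorem is itself substantial: a detailed proof, over a
general base, fills much of \cite{decataldo-zhang}.

Our purpose is to give a proof which uses none of these tools. It has two steps.
First, $\cM$ is covered by the quotients by $\pm1$ of $3g-2$ explicit
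hypersurfaces in $\M\times\C$, where $g$ is the genus of $\Sigma$. There is one
over each standard chart of $\Proj^{3g-3}$, and it is proper over that chart.
This shows at once that $\cM$ is a variety, that it is complete and that it is
an orbifold. Second, we start from a line bundle which is already defined on
$\cM$, namely that of twice the closure of an ample divisor of $\M$. Since
$\Pic(\M\times\C)=\Pic(\M)$, its pullback to each hypersurface depends only on
its restriction to $\M$, and is therefore ample.

The ingredients are old. The hypersurfaces imitate the usual orbifold charts of
a weighted projective space or a Seifert bundle (cf.\ \cite{dolgachev},
\cite{kollar}). The plan of proving ampleness relative to the extended Hitchin
map is de Cataldo's. The Picard group of a product also enters the classical
proof that linearizations exist \cite[Ch.~1, \S3]{git}. What we contribute is
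the direct argument obtained by putting these together.

Like \cite{hausel-villegas} and \cite{decataldo}, we take as given that $\M$ is
quasi-projective and that $\chi$ is proper. Both facts precede \cite{hausel} and
are quoted there as background, although the analytic arguments of \cite{hausel}
and \cite{fan} have the merit of recovering the first. We do not treat the
singular and relative cases covered by \cite{decataldo} and
\cite{decataldo-zhang}.

\section{Statement of results}

Section~\ref{general} deals with any smooth quasi-projective variety which has a
$\C^*$ action and a proper homogeneous map to a vector space. The whole proof of
projectivity consists of Lemma~\ref{norm}, Proposition~\ref{charts} and
Theorem~\ref{ample}. Proposition~\ref{cut} then checks that our space is the
symplectic cut.

Section~\ref{higgs} records what we need to know about $\M$. In
Section~\ref{compact} we obtain the following statements. Apart from the
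description of the ample divisors they are all due to Hausel, and the first is
the main theorem.

\begin{itemize}
\item The symplectic cut $\cM$ is a normal projective variety containing $\M$ as
a dense open subset. The complement $Z=(\M\setminus N)/\C^*$ is an irreducible
divisor, and is projective too. For every ample divisor $H$ on $\M$, with
closure $\bar H$, the divisor $2(\bar H+kZ)$ is Cartier and ample for large $k$
(Theorem~\ref{main} and Corollary~\ref{nef}).

\item The Hitchin map extends to a morphism $\bar\chi:\cM\to\Proj^{3g-3}$, and
the $\C^*$ action extends to an action fixing $Z$ pointwise
(Theorem~\ref{main}). The hyperplane at infinity pulls back to $2Z$, so $Z$ is
nef (Corollary~\ref{nef}).

\item $\cM$ and $Z$ are orbifolds with only $\Z_2$ singularities, and their
singular loci agree (Proposition~\ref{sing}).

\item $-K_{\cM}=(3g-2)Z$ (Corollary~\ref{canonical}).

\item The group of line orbibundles on $\cM$ is free of rank $2$
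(Corollary~\ref{picard}), and the Poincar\'e polynomials satisfy
$P_t(\cM)=P_t(\M)+t^2P_t(Z)$ (Corollary~\ref{poincare}).
\end{itemize}

The other topics of \cite{hausel}, such as the structure of the nilpotent cone
and the birational and contact geometry of $Z$, are neither used nor revisited.

\section{Compactification by slices}
\label{general}

\subsection{Finite quotients and line bundles}

A variety is a reduced separated scheme of finite type over $\C$. We use the
following textbook facts.

\begin{enumerate}
\item[(A)] If a finite group $\Gamma$ acts on a quasi-projective variety $S$,
then the orbit space $S/\Gamma$, with the quotient topology and the sheaf of
invariant functions, is a variety. It is normal if $S$ is, and $S\to S/\Gamma$
is finite \cite[\S7]{mumford}.

\item[(B)] If $M$ is a smooth irreducible variety, then every line bundle on an
open subset of $M\times\C$ is the pullback of a line bundle on $M$
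\cite[II.6.5, II.6.6, II.6.16]{hartshorne}.

\item[(C)] A line bundle on a variety is ample if and only if the variety is
covered by affine open sets of the form $\{s\neq0\}$, with $s$ a section of a
positive power. In that case every finite subset lies in one such set
\cite[4.5.2, 4.5.4]{ega}.

\item[(D)] Let $\varphi:Y\to\Proj^n$ be a morphism of varieties. If a line
bundle $A$ on $Y$ is ample on the preimage of each standard affine chart, then
$A\otimes\varphi^*\calO(k)$ is ample for all large $k$ \cite[4.6.13(ii)]{ega}.
\end{enumerate}

The next lemma is standard too. Both parts are proved by multiplying over the
group.

\begin{lemma}
Let a group $\Gamma$ of finite order $w$ act on a smooth quasi-projective
variety $S$, with quotient map $q:S\to S/\Gamma$.
\begin{enumerate}
\item If $D$ is a Weil divisor on $S/\Gamma$, then $wD$ is Cartier.
\item If $A$ is a line bundle on $S/\Gamma$ and $q^*A$ is ample, then $A$ is
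ample.
\end{enumerate}
\label{norm}
\end{lemma}

\begin{proof}
1. We may assume that $D$ is effective. Define $q^*D$ by pulling back over the
smooth locus of the normal variety $S/\Gamma$ and taking the closure. This is an
invariant Cartier divisor on $S$. A line bundle on $S$ is trivial near any
finite set, so $q^*D$ has an equation $h$ on an invariant neighbourhood of any
given orbit. The invariant function $\prod_{\gamma\in\Gamma}\gamma^*h$ has
divisor $w\,q^*D$ there. As a function on the quotient it is thus a local
equation for $wD$.

2. Given an orbit, use (C) to choose a section $s$ of a power of $q^*A$ such
that $\{s\neq0\}$ is affine and contains the orbit. The product
$\prod_{\gamma\in\Gamma}\gamma^*s$ is invariant, so it is a section of a power
of $A$. Its non-vanishing locus in $S/\Gamma$ contains the image of the orbit,
and is affine because it is the quotient of the affine variety
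$\bigcap_\gamma\{\gamma^*s\neq0\}$. Hence $A$ is ample by (C).
\end{proof}

\subsection{Slices}
\label{slices}

For the rest of this section $M$ is a smooth irreducible quasi-projective
variety with an algebraic $\C^*$ action, and
$$\chi=(f_1,\dots,f_n):M\to\C^n$$
is a non-constant proper morphism with $\chi(tm)=t^w\chi(m)$ for some integer
$w\geq1$. We put $N=\chi^{-1}(0)$ and let $\Gamma\subset\C^*$ be the group of
$w$-th roots of unity. For rank $2$ Higgs bundles $w$ will be $2$.

Let $\C^*$ act on $M\times\C$ by $t(m,z)=(tm,tz)$, and let $\xi$ be the
generating vector field. Set $f_0=z^w$. The map
$$f=(f_0,f_1,\dots,f_n):M\times\C\to\C^{n+1}$$
is a product of two proper maps, hence proper, and $f(tx)=t^wf(x)$.

\begin{definition}
Let $U=\{f\neq0\}=(M\times\C)\setminus(N\times\{0\})$. Let $\bar M=U/\C^*$ be
the orbit space, with the quotient of the Zariski topology and the sheaf of
invariant regular functions, and let $\pi:U\to\bar M$ be the projection. Define
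$\bar\chi:\bar M\to\Proj^n$ by $\bar\chi(\pi(x))=[f(x)]$. The {\em slices} are
the $\Gamma$-invariant closed subvarieties
$$S_j=\{f_j=1\}\subset M\times\C,\qquad 0\leq j\leq n.$$
\end{definition}

Write $V_j=\{y_j\neq0\}$ for the standard charts of $\Proj^n$.

\begin{proposition}
The slices are smooth and transverse to $\xi$. The space $\bar M$ is a complete
normal irreducible variety, $\pi$ and $\bar\chi$ are morphisms, and $\pi$
induces isomorphisms
$$S_j/\Gamma\cong\bar\chi^{-1}(V_j).$$
The map $m\mapsto\pi(m,1)$ identifies $M$ with the open set
$\bar\chi^{-1}(V_0)$.
\label{charts}
\end{proposition}

\begin{proof}
The first assertion follows from Euler's identity $\xi f_j=wf_j$.

Put $U_j=\{f_j\neq0\}$, so that $\bar\chi^{-1}(V_j)=U_j/\C^*$. The map
$(t,s)\mapsto(t,ts)$ identifies $\C^*\times S_j$ with
$\{(t,x)\in\C^*\times U_j:t^w=f_j(x)\}$. Therefore
$$\C^*\times S_j\to U_j,\qquad(t,s)\mapsto ts,$$
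is an \'etale Galois cover with group $\Gamma$, acting by
$\gamma(t,s)=(t\gamma^{-1},\gamma s)$. So the $\C^*$-invariant open subsets of
$U_j$, and the invariant functions on them, correspond to the
$(\C^*\times\Gamma)$-invariant ones on $\C^*\times S_j$, that is, to the
$\Gamma$-invariant ones on $S_j$. This says that $U_j/\C^*=S_j/\Gamma$, which is
a normal variety by (A). Thus $\bar M$ is a normal scheme of finite type and
$\pi$ is a morphism. As $U$ is irreducible, so is $\bar M$.

On $S_j/\Gamma$ the map $\bar\chi$ is induced by
$f:S_j\to\{y\in\C^{n+1}:y_j=1\}\cong V_j$, which is proper, being a base change
of $f$. Since $S_j\to S_j/\Gamma$ is surjective, $S_j/\Gamma\to V_j$ is a proper
morphism as well. Properness is local on the target, so $\bar\chi$ is proper. In
particular $\bar M$ is separated and complete.

Finally $S_0=M\times\Gamma$, and $M\times\{1\}$ maps isomorphically onto
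$S_0/\Gamma$.
\end{proof}

\begin{remark}
The covering argument applies equally to the classical topology and holomorphic
functions. So the analytic space of $\bar M$ is the analytic orbit space
$U/\C^*$, and the slices are orbifold charts for it.
\end{remark}

\subsection{Ample divisors}

The closure of a divisor is taken component by component, with the same
multiplicities.

\begin{theorem}
Let $H$ be any ample divisor on $M$ and $\bar H$ its closure in $\bar M$. Then
$A=\calO(w\bar H)$ is a line bundle, and $A\otimes\bar\chi^*\calO(k)$ is ample
for all large $k$. In particular $\bar M$ is projective.
\label{ample}
\end{theorem}

\begin{proof}
By Proposition~\ref{charts} and the first part of Lemma~\ref{norm}, $A$ is a
line bundle. Let $p:U\to M$ be the projection $(m,z)\mapsto m$. By (B),
$$\pi^*A\cong p^*B$$
for some line bundle $B$ on $M$. Restricting to $M\times\{1\}\subset U$ gives
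$B\cong A|_M=\calO(wH)$, so $B$ is ample.

The slice $S_j$ is closed in $M\times\C$, so $p:S_j\to M$ is an affine morphism.
Hence $\pi^*A|_{S_j}\cong p^*B|_{S_j}$ is ample by (C). By the second part of
Lemma~\ref{norm}, $A$ is ample on $S_j/\Gamma=\bar\chi^{-1}(V_j)$. This holds
for every $j$, so (D) applies. A complete variety with an ample line bundle is
projective.
\end{proof}

\begin{remark}
If the components of $\chi$ have different positive weights, replace them by
powers which have a common weight. The new map is still proper, and $N$ and
$\bar M$ do not change. So the theorem also applies to the moduli spaces of
Higgs bundles of any coprime rank and degree.
\end{remark}

\subsection{Comparison with the symplectic cut}

Suppose in addition that $M$ has an $S^1$-invariant K\"ahler form with a proper
moment map $\mu\geq0$, and put $\nu(m,z)=\mu(m)+|z|^2$. The symplectic cut at a
regular level $c$ is $\nu^{-1}(c)/S^1$. Its complex structure is by definition
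that of the orbit space $(\C^*\cdot\nu^{-1}(c))/\C^*$; see
\cite[\S\S3.2, 3.3]{hausel}. The following identification is stated at the end
of \cite[\S3]{hausel}, and is derived from the properness of $\chi$ and $\mu$ in
\cite{fan}. We include a proof so as not to depend on either.

\begin{proposition}
If $c$ exceeds all critical values of $\mu$, then $\C^*\cdot\nu^{-1}(c)=U$, and
$\nu^{-1}(c)/S^1\to\bar M$ is a homeomorphism. Thus the symplectic cut at level
$c$ is the analytic space of $\bar M$.
\label{cut}
\end{proposition}

\begin{proof}
Let $x\in U$ and $r>0$. As $r\to\infty$ the vector $f(rx)=r^wf(x)$ tends to
infinity, so $\nu(rx)\to\infty$ by the properness of $\nu$.

By the moment map equation, the gradient of $\mu$ is a non-zero constant
multiple of the vector field generating the action of the positive reals. The
constant is positive, by the previous paragraph applied to a point with $z=0$.
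This has two consequences. The function $r\mapsto\nu(rx)$ is strictly increasing
for $x\in U$. Also, the maximum of $\mu$ on the compact invariant set $N$ is
attained at a critical point of $\mu$. Hence $\nu<c$ on $N\times\{0\}$, and so
$\nu^{-1}(c)\subset U$.

As $r\to0$ we have $f(rx)\to0$. Since $f$ is proper, $rx$ accumulates at a point
of $N\times\{0\}$, so $\nu(rx)<c$ for some $r$. Therefore $\nu(rx)=c$ for
exactly one $r$, and every orbit in $U$ meets $\nu^{-1}(c)$ in exactly one
$S^1$ orbit. The map $\nu^{-1}(c)/S^1\to\bar M$ is thus a continuous bijection
from a compact space to a Hausdorff space.
\end{proof}

\section{The Higgs moduli space $\M$}
\label{higgs}

\begin{notation}
From now on
\begin{itemize}
\item $\Sigma$ is a compact Riemann surface of genus $g\geq2$, and $n=3g-3$;
\item $\M$ is the moduli space of stable pairs $(E,\Phi)$, with $E$ of rank $2$
and fixed determinant of odd degree, and
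$\Phi\in H^0(\Sigma,{\rm End}_0E\otimes K_\Sigma)$;
\item $\N$ is the moduli space of stable bundles of the same rank and
determinant;
\item $t\in\C^*$ acts by $(E,\Phi)\mapsto(E,t\Phi)$, the action of $-1$ is
written $\sigma$, and $\M^\sigma$ is its fixed locus;
\item $\chi:\M\to H^0(\Sigma,K_\Sigma^2)\cong\C^n$ is the Hitchin map
$(E,\Phi)\mapsto\det\Phi$.
\end{itemize}
\end{notation}

We quote the following foundational results. Only the first is needed for the
projectivity of the orbit space. The second is needed to define the symplectic
cut, and the last two serve for the finer properties.

\begin{itemize}
\item $\M$ is a smooth irreducible quasi-projective variety of dimension $2n$,
the action is algebraic, and $\chi$ is a proper surjective morphism
\cite{hitchin}, \cite{nitsure}.

\item $\M$ has an $S^1$-invariant K\"ahler form whose moment map $\mu$, a
positive multiple of $\|\Phi\|^2_{L^2}$, is proper and has finitely many
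critical values \cite[\S\S6, 7]{hitchin}.

\item $T^*\N$ is a Zariski open subset of $\M$ whose complement has codimension
at least $2$. Its canonical symplectic form extends to a symplectic form
$\omega_h$ on $\M$ \cite[\S\S6, 7]{hitchin}. In particular $\omega_h$ is
algebraic and $t^*\omega_h=t\,\omega_h$.

\item $\Pic(\N)\cong\Z$ \cite{drezet-narasimhan}.
\end{itemize}

Since $\det(t\Phi)=t^2\det\Phi$, Section~\ref{general} applies with $w=2$ and
$\Gamma=\{\pm1\}$. For $j\geq1$ the slices are products
$$S_j=R_j\times\C,\qquad R_j=\{f_j=1\}\subset\M,$$
with $R_j$ smooth, and $-1$ acts on them by $(m,z)\mapsto(\sigma m,-z)$.

\section{The projective variety $\cM$}
\label{compact}

As in \cite[\S7]{hausel}, let $\cM$ be the symplectic cut of $\M$ at a level
above all critical values of $\mu$, and let $Z\subset\cM$ be the locus $z=0$.

\begin{theorem}[Hausel]
$\cM=\M\cup Z$ is a normal projective variety, in which $\M$ is a dense open
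subset and $Z=(\M\setminus N)/\C^*$ is an irreducible divisor. In particular $Z$
is projective. The Hitchin map extends to a morphism
$\bar\chi:\cM\to\Proj^{3g-3}$, and $Z$ is the preimage of the hyperplane at
infinity. The $\C^*$ action extends to $\cM$ and fixes $Z$ pointwise.
\label{main}
\end{theorem}

\begin{proof}
By Proposition~\ref{cut}, $\cM$ is the variety of Proposition~\ref{charts}, and
by Theorem~\ref{ample} it is projective. The complement of
$\M=\bar\chi^{-1}(V_0)$ is $Z$. It is the image of the irreducible variety
$(\M\setminus N)\times\{0\}$, and in the $j$-th chart, for $j\geq1$, it is the
hypersurface $R_j/\Gamma\subset(R_j\times\C)/\Gamma$. The extended action is
$t\cdot\pi(m,z)=\pi(tm,z)=\pi(m,t^{-1}z)$, which is algebraic in each chart and
fixes the points with $z=0$.
\end{proof}

The local geometry along $Z$ can be read off from the same charts.

\begin{proposition}
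$\cM$ and $Z$ both have singular locus $(\M^\sigma\setminus N)/\C^*\subset Z$.
Near a point of this locus they are analytically isomorphic to
$\C^{n-1}\times(\C^{n+1}/\pm1)$ and $\C^{n-1}\times(\C^n/\pm1)$ respectively.
\label{sing}
\end{proposition}

\begin{proof}
The group $\Gamma$ acts freely on the slices except at the points $(m,0)$ with
$m\in R_j\cap\M^\sigma$ and $j\geq1$. Since $\sigma^*\omega_h=-\omega_h$, both
eigenspaces of $\sigma$ on $T_m\M$ are isotropic, so both have dimension $n$.
Now $T_m\M=T_mR_j\oplus\C\xi$, and $\sigma$ fixes $\xi$. So the eigenvalues $+1$
and $-1$ have multiplicities $n-1$ and $n$ on $T_mR_j$, and $n-1$ and $n+1$ on
$T_{(m,0)}S_j$. A holomorphic involution is linear in suitable coordinates near
a fixed point, which gives the local models. They are singular because $n\geq2$.
\end{proof}

In particular, for $j\geq1$ the map $R_j\times\C\to\cM$ is \'etale in
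codimension one. So the order of a function or form along $Z$ is the order of
its pullback along $z=0$.

\begin{corollary}
The hyperplane at infinity pulls back under $\bar\chi$ to $2Z$. Hence $Z$ is
nef, and for every ample divisor $H$ on $\M$ the divisor $2(\bar H+kZ)$ is
Cartier and ample for large $k$.
\label{nef}
\end{corollary}

\begin{proof}
The equation $y_0/y_j$ of the hyperplane pulls back to $z^2$ on $S_j$. The last
assertion is now Theorem~\ref{ample}.
\end{proof}

\begin{corollary}
The volume form $\Omega=\omega_h^n$ of $\M$ has a pole of order $n+1$ along $Z$.
Hence $-K_{\cM}=(3g-2)Z$.
\label{canonical}
\end{corollary}

\begin{proof}
The form $dz\wedge\Omega$ on $\M\times\C$ is a volume form of weight $n+1$. Let
$\eta$ be its contraction with $\xi$. On $\M\times\C^*$ we have
$$\pi^*\Omega=z^{-(n+1)}\eta,$$
because both sides are $\C^*$-invariant, are killed by contraction with $\xi$,
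and restrict to $\Omega$ on $\M\times\{1\}$. As $\xi$ is transverse to $S_j$,
the restriction of $\eta$ to $S_j$ vanishes nowhere. This gives the order of the
pole, and $\Omega$ has no zeros or poles on $\M$.
\end{proof}

\begin{example}
The toy model of \cite{hausel} is the minimal resolution $M$ of
$(P\times\C)/\pm1$, where $P$ is an elliptic curve, with $\chi(x,u)=u^2$. Here
$n=1$ and $R_1\cong P$. So $\bar M$ has two charts, $M$ itself and an unresolved
copy of $(P\times\C)/\pm1$. The boundary is $P/\pm1\cong\Proj^1$. It passes
through the four nodes of $\bar M$, and twice the boundary is the fibre at
infinity of the elliptic fibration $\bar\chi$.
\end{example}

We end with the Picard group and the Poincar\'e polynomial. In \cite{hausel} the
former is needed for projectivity, whereas here it comes afterwards. The group
computed there is that of line orbibundles, or equivalently of line bundles on
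the smooth locus. This is the divisor class group $\Cl(\cM)$.

\begin{corollary}
$\Cl(\cM)$ is freely generated by $Z$ and the closure of a divisor generating
$\Pic(\M)\cong\Pic(\N)\cong\Z$.
\label{picard}
\end{corollary}

\begin{proof}
The Picard group of a smooth variety is unchanged by removing a closed subset of
codimension at least $2$, or by passing to the total space of a vector bundle.
So $\Pic(\M)\cong\Pic(T^*\N)\cong\Pic(\N)$. By \cite[II.6.5]{hartshorne} there
is an exact sequence
$$\Z\to\Cl(\cM)\to\Pic(\M)\to0,$$
in which $1$ maps to $Z$. The first arrow is injective, since a non-zero
effective divisor on a complete normal variety is not principal.
\end{proof}

\begin{corollary}
$P_t(\cM)=P_t(\M)+t^2P_t(Z)$.
\label{poincare}
\end{corollary}

\begin{proof}
We use rational coefficients and the purity argument of
\cite[\S1.3]{hausel-villegas}. The sets $\{|\chi|<\varepsilon\}$ form a basis of
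neighbourhoods of $N$, and the action of the positive reals shows that their
inclusions in $\M$ are homotopy equivalences. So $H^k(\M)\cong H^k(N)$. The
weights of $H^k$ are at least $k$ for a smooth variety and at most $k$ for a
complete one \cite[8.2.4]{deligne}. Hence $H^k(\M)$, and by duality $H^k_c(\M)$,
is pure of weight $k$ for every $k$.

The connecting maps $H^k(Z)\to H^{k+1}_c(\M)$ respect weights, and therefore
vanish. Thus $\dim H^k(\cM)=\dim H^k_c(\M)+\dim H^k(Z)$. Poincar\'e duality for
the orbifolds $\cM$, $\M$ and $Z$, of complex dimensions $2n$, $2n$ and $2n-1$,
turns this into the stated formula.
\end{proof}

\end{document}
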